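\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\begin{center}
{\Large\bf Exact Results for Specific Heat and Screening\\[2mm]
in Holographic Models with Lifshitz Scaling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive exact results for charged black branes in two holographic models with
dynamical exponent $z$. In the Einstein-Maxwell-Proca model, whose branes are
generically known only numerically, we prove for all $z>1$ that the specific heat
obeys $0<C<2S/z$ and vanishes at low temperature as $T^{2\alpha}$, with
$2\alpha=\sqrt{1+8z/(z^2+z+4)}-1$. We then examine the numerical observation that
the scalar correlation length $\xi$, multiplied by $T^{1/z}$, increases with
temperature. We prove this for double trace deformations and, at finite density,
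for operators above a threshold dimension. The threshold is determined exactly in
the Einstein-Dilaton-Maxwell model for $z\le2$. For light operators the statement
is false in both models.
\end{abstract}

\section{Introduction}

Quantum critical points that are invariant under $t\to\lambda^zt$,
$\mathbf x\to\lambda\mathbf x$ can be modeled by gravity in an asymptotically
Lifshitz spacetime \cite{KLM,Taylor}. Scaling fixes the temperature dependence of
observables as long as $T$ is the only scale. Once a charge density $\rho$ or a
relevant coupling is present, observables involve functions of a dimensionless
ratio, and one would like to know which properties of these functions are common
to different models.

Ker\"anen and Thorlacius \cite{KT} studied this question in the
Einstein-Maxwell-Proca (EMP) model of \cite{BDTZ1} and the
Einstein-Dilaton-Maxwell (EDM) model of \cite{TV}. They found that $C/T$ has a
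finite zero temperature limit in the EDM model, while numerical solutions indicate
a divergence in the EMP model. The divergence was first seen in \cite{BDTZ2}, where
the data suggested a power law but no exponent was derived. In every example
computed in \cite{KT}, the correlation length of a probe scalar was such that
$\xi T^{1/z}$ increased with $T$, and the explanation was left open.

In this paper we treat both problems analytically, in four bulk dimensions. Let $S$
be the entropy density, $r_0$ the horizon radius, $\Lambda$ the cosmological
constant, and $m$ and $\Delta$ the mass and dimension of the scalar. Our results at
fixed $\rho\neq0$ are the following.
\begin{enumerate}
\item In the EMP model, for every $z>1$, one has $0<C<2S/z$ at all temperatures.
As $T\to0$,
\beq
C\simeq A\,\rho\left(\frac{T}{\rho^{z/2}}\right)^{2\alpha},\qquad
2\alpha=\sqrt{1+\frac{8z}{z^2+z+4}}-1,\qquad 0<A<\infty .
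\label{main1}
\eeq
\item In both models, if $m^2\ge\Lambda/2$ then
\beq
\xi^{-2}\ge r_0^2\,(m^2-\Lambda/2)
\label{main2}
\eeq
at all temperatures, with equality in the limit $T\to0$. If $m^2<\Lambda/2$ the
scalar is unstable at low temperature. This includes the example $z=2$,
$\Delta=2+\sqrt3/2$ of \cite{KT}.
\item In the EDM model with $1\le z\le2$, the combination $\xi T^{1/z}$ is finite
and strictly increasing for all $T>0$ if and only if $m^2\ge\Lambda/2$. For
$z\ge2$ it is so whenever $\Delta\ge z+1$. In the EMP model it is so for all
$\Delta$ above a finite value $\Delta_0(z)$.
\end{enumerate}
We also prove monotonicity for the double trace deformation in both models. The EMP
statements hold along every smooth family of black branes with the boundary
conditions of \cite{KT}. Such families have been constructed numerically
\cite{BDTZ1,KT,Zingg}. We do not prove their existence, but we use no numerical
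information about them.

Some of the underlying physics is known. An irrelevant operator of dimension between
$1$ and $3/2$ can dominate the thermodynamics of a nearly AdS$_2$ region
\cite{MSY}. Horowitz, Kolanowski and Santos \cite{HKS} obtained the resulting
anomalous specific heat for deformed AdS black holes, by a scaling argument
supported by numerics. Equation (\ref{main1}) is an instance of this mechanism. Our
contribution is to find the exponent for the Lifshitz branes, to show that the
boundary conditions force the responsible mode to be present, and to control the
limit in the nonlinear equations. Similarly, the length in (\ref{main2}) is at
$T=0$ the one associated with an AdS$_2\times R^2$ region in \cite{ILM}, and the
instability is of the type found in \cite{HHH}. What we add is that no longer
length arises from the rest of the geometry, at any temperature.

Section \ref{models} introduces the models and establishes bounds on the EMP
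solutions. These are applied to thermodynamics in section \ref{thermo}. Correlators
at finite density are treated in section \ref{corr} and double trace deformations
in section \ref{dt}. Section \ref{disc} lists what remains open.

\section{Holographic models with Lifshitz scaling}\label{models}

We write the black brane metrics as
\beq
ds^2=-N^2dt^2+\frac{dr^2}{r^2g}+r^2d\mathbf x^2,\qquad N^2=\sigma^2r^2g .
\eeq
Here $g$ has a simple zero at $r_0$ and is positive beyond it, and $g\to1$,
$\sigma r^{1-z}\to1$ at infinity. A prime denotes $d/dr$ and a subscript $0$ a
horizon value. With $Y=\sigma r^3g$ we have $T=Y'(r_0)/4\pi r_0$, and we normalize
the entropy as $S=\pi r_0^2$. We will also use
\beq
K^2=-2\Lambda,\qquad q=\frac{\rho^2}{r_0^4},\qquad
s=\int_{r_0}^r\sigma\,dr,\qquad \Phi=r^2N^2 .
\eeq
As a function of the affine coordinate $s$, $\Phi$ satisfies $\Phi(0)=0$ and
$\Phi_s(0)=4\pi Tr_0^2$.

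\subsection{Einstein-Dilaton-Maxwell theory}

The branes of \cite{TV} have $K^2=(z+1)(z+2)$, $\sigma=r^{z-1}$ and
\beq
g=1-\Big(1+\frac q{4z}\Big)\Big(\frac{r_0}r\Big)^{z+2}
+\frac q{4z}\Big(\frac{r_0}r\Big)^{2z+2},\qquad
4\pi T=r_0^z\Big(z+2-\frac q4\Big).
\label{edm}
\eeq
They become extremal at $q_*=4(z+2)$. Since $r^z$ is linear in $s$, differentiating
$\Phi=r^{2z+2}g$ twice removes the last two terms of $g$,
\beq
r^z=r_0^z+zs,\qquad \Phi_{ss}=2K^2r^2 .
\label{edmPhi}
\eeq

\subsection{Einstein-Maxwell-Proca theory}

The Lagrangian is
$R-2\Lambda-\frac14F_{\mu\nu}F^{\mu\nu}-\frac14\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}
-\frac{c^2}2\mathcal A_\mu\mathcal A^\mu$, with $K^2=z^2+z+4$ and $c^2=2z$. The
Maxwell flux $\rho=r^2A_t'/\sigma$ is constant. In terms of the Proca flux
$p=r^2\mathcal A_t'/\sigma$ and $w=\mathcal A_t/Y$, the remaining field equations
(see e.g.\ \cite{Zingg}) are
\beq
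p'=c^2r^3w,\qquad (Yw)'=\frac{\sigma p}{r^2},\qquad
\frac{\sigma'}\sigma=\frac{wp'}4,\qquad Y'=\sigma D,
\label{eom}
\eeq
where
\beq
D=\frac{K^2r^2}2-\frac{p^2+\rho^2}{4r^2}.
\eeq
We use scale invariance to set $r_0=1$. Regularity requires $p_0=D_0w_0$ with
$D_0>0$. The Proca field is nonzero, so we may take $p_0>0$, and then $p$, $w$,
$p'$ and $\sigma'$ are positive everywhere.

Perturbations of the Lifshitz solution scale as powers of $r$ with exponents
$-z-2$, $-4$ and $\frac12(-z-2\pm\sqrt{9z^2-20z+20})$ \cite{BBP,KT}. The largest
exceeds $-2$ and the others are below $-2$. Following \cite{KT} we set the mode with
the largest exponent to zero, so that
\beq
p-\sqrt{2z(z-1)}\,r^2\to0\qquad (r\to\infty).
\label{bc}
\eeq
The solutions obeying (\ref{bc}) form the strong stable manifold of the fixed point,
which is smooth. The asymptotic conditions can therefore be differentiated along a
smooth family of branes labelled by $q$. We call such a family a branch.

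It is useful to take $\tau=\log(p/p_0)$ as the radial variable, with a dot for
$d/d\tau$, and to define
\beq
\Pi=pw,\quad \theta=\frac{r^2Dw}p-1,\quad \gamma=\frac{c^2r^8gw^2}{p^2},\quad
\beta=\frac p{c^2r^4w},\quad v=\frac\theta\gamma,\quad \kappa=\frac{K^2}{c^2}.
\eeq
Note that $\kappa\ge5/2$, and $\kappa\le3$ precisely for $z\le4$. Equations
(\ref{eom}) give $\dot r=\beta r$, $\dot w=-vw$, $\dot\sigma=\Pi\sigma/4$ and
$\dot Y=(1+\theta)Y/\gamma$. From these we get the closed system
\beq
\begin{aligned}
\dot\Pi&=\Pi(1-v), & \dot\theta&=2\kappa-\tfrac12\Pi-(1+\theta)(1+v),\\
\dot\beta&=\beta(1+v-4\beta),\qquad &
\dot\gamma&=1-\theta+\gamma\,(5\beta-2-\tfrac14\Pi),
\end{aligned}
\label{sys}
\eeq
together with
\beq
g=c^2\gamma\beta^2,\qquad q/r^4=c^2\,[\,2\kappa-\beta(4+4\theta+\Pi)\,].
\label{alg}
\eeq
In particular,
\beq
\dot v=\frac{2\kappa-1-\frac12\Pi-2v}\gamma+v\,(1+\tfrac14\Pi-5\beta).
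\label{vdot}
\eeq
The horizon is a regular singular point with $\theta=\gamma=0$ and
$v_0=\kappa-\frac12-\frac14\Pi_0$. The regular solution is determined by
$(\Pi_0,\beta_0)$ and depends smoothly on these data, also when either vanishes. At
infinity $(\Pi,\theta,\gamma,\beta)\to(2z-2,\,2/z,\,2/z,\,1/2)$. We define
$q_*=2K^2$ and $\epsilon=q_*-q$, so that
\beq
D_0=c^2\beta_0=\frac{\epsilon}{4+\Pi_0},\qquad
p_0^2=\frac{\epsilon\,\Pi_0}{4+\Pi_0}.
\label{hor}
\eeq

A last consequence of (\ref{eom}) is that
$\mathcal N=rY'+rY\sigma'/\sigma-3Y-Y\Pi$ obeys $\mathcal N'=\sigma\rho^2/r^2$. This
is the radial conservation law of \cite{Zingg}. Since $\mathcal N_0=4\pi T$, we have
$\mathcal N>0$ everywhere, that is,
\beq
\beta\,(3+\Pi)<\frac{1+\theta}\gamma+\frac\Pi4 .
\label{noether}
\eeq
Differentiating $\Phi_s=\mathcal N+4Y+Y\Pi$ also gives the analog of (\ref{edmPhi}),
\beq
\Phi_{ss}=2K^2r^2+\gamma p^2/r^2 .
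\label{empPhi}
\eeq

\subsection{Bounds on the EMP solutions}

We now show that, outside the horizon of any EMP brane,
\beq
\theta>0,\qquad \gamma<2,\qquad \Pi<8\kappa,\qquad
W\equiv1+\tfrac12\Pi(1-\theta)>\tfrac1{10}.
\label{bounds}
\eeq

The equation for $\theta$ can be written as
$(pY\theta)^{\displaystyle\cdot}=pY(2\kappa-1-\frac12\Pi)$. Suppose that
$\Pi_0\ge4\kappa-2$, or else that $\theta$ returns to zero. In either case there is
a point with $\theta=0$ and $\Pi\ge4\kappa-2$. Beyond it $\Pi$ increases and
$pY\theta$ decreases, each of these properties preserving the other. This
contradicts $\theta\to2/z$. Hence $\Pi_0<4\kappa-2$ and $\theta>0$. It follows that
$D>0$ and that $w$ is decreasing.

Next, $(r^3g)'\le D<K^2r^2/2$ gives $g<K^2/6$, or $\gamma\beta^2<\kappa/6$. Combining
this with (\ref{noether}) we find
\beq
\dot\gamma<2-2\gamma+\gamma\beta(2-\Pi)<2-2\gamma+2\sqrt{\kappa\gamma/6}.
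\label{gammadot}
\eeq
As $\gamma$ starts from zero, we conclude that $\gamma<\max(2,2\kappa/3)$.

Consider first $z\le4$, so that $\kappa\le3$ and $\gamma<2$. The quantity
$\Omega=\Pi(\theta-1)=2-2W$ is negative at the horizon and obeys
$\dot\Omega=\Pi(2\kappa-2-\frac12\Pi-2\theta^2/\gamma)$. At a point where
$\Omega=9/5$, put $\theta=1+x$ with $x>0$. Then
\beq
\frac{\dot\Omega}\Pi<4-\frac9{10x}-(1+x)^2
=\frac1x\Big[3x(1-x)+x^2(1-x)-\frac9{10}\Big]<0,
\eeq
because $\frac34+\frac4{27}<\frac9{10}$. Thus $\Omega<9/5$ and $W>1/10$.

Now let $z>4$, so that $\kappa>3$. At a critical point of $\Pi$ we have $v=1$,
$\theta=\gamma$ and $\ddot\Pi=-\Pi\dot v$, where
\beq
\dot v=\frac{2\kappa-3-\frac12\Pi}\theta+1+\frac\Pi4-5\beta .
\label{vcrit}
\eeq
We claim that this is positive if $\Pi\le4\kappa-8$. By (\ref{noether}),
\beq
\dot v>\frac1\theta\Big(2\kappa-3-\frac\Pi2-\frac5{3+\Pi}\Big)
+\frac{(4+\Pi)(\Pi-2)}{4(3+\Pi)} .
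\eeq
For $2\le\Pi\le4\kappa-8$ both terms are non-negative. For $\Pi<2$ and $\theta\le2$
the bracket is positive and the sum is at least $5\Pi/(12+4\Pi)$. For $\theta\ge2$
put $\zeta=\sqrt{\kappa/6\theta}$. The bounds above give $\zeta>\beta$ and
$\zeta>1/2$, so (\ref{vcrit}) yields
$\dot v\ge\kappa/\theta+1-5\beta>(2\zeta-1)(3\zeta-1)>0$. This proves the claim.

Consequently $\Pi$ has no interior minimum with $\Pi\le4\kappa-8$. It has no such
minimum at the horizon either, since then $v_0\ge3/2$. Its limit $2z-2$ exceeds
$4\kappa-8$, and therefore $\Pi>4\kappa-8>4$ everywhere. The first inequality in
(\ref{gammadot}) now gives $\gamma<1$. At $\theta=1$ we would have
$\dot\theta=2\kappa-\frac12\Pi-2-2/\gamma<0$. Hence $\theta<1$ and $W>1$.

Finally, for any $z>1$, (\ref{vcrit}) is non-negative at an interior maximum of
$\Pi$. Multiplying it by $\theta=\gamma<2$ and using $\Pi\theta<\Pi+2$ gives
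$\Pi<8\kappa$. The values at the horizon and at infinity are also below $8\kappa$,
which completes the proof of (\ref{bounds}).

\section{Black brane thermodynamics}\label{thermo}

Scale invariance implies $T=r_0^z\,t(q)$. At fixed $\rho$,
\beq
C=T\frac{dS}{dT}=\frac{2S}{z-4q\,d\log t/dq}.
\label{C}
\eeq
In the EDM model $t$ is the linear function in (\ref{edm}). The rest of this section
concerns the EMP model. We denote by $B$ a positive constant that is independent of
$q$ and may change from line to line.

\subsection{Response to the charge density}

Let $\delta=\partial/\partial q$ along a branch, at fixed $r$ and $r_0=1$, and put
\beq
\psi=-\delta p,\qquad J=\frac14\int_1^r\frac{\sigma}{r^2}\,dr .
\eeq
Varying $(r^3g)'=D-r^3g\,p'^2/(4c^2r^3)$ gives
$(\sigma r^3\delta g)'=(\frac12Yw\psi-J)'$. The variation of the $\sigma$ equation
is $(\delta\log\sigma)'=-\frac12w\psi'$. Both $\psi$ and $\delta\log\sigma$ vanish at
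infinity, so
\beq
\delta\log g=\frac{w\psi}2-\frac JY,\qquad
\delta\log\sigma=-\frac{w\psi}2-\frac12\int_r^\infty w'\psi\,dr .
\label{dmetric}
\eeq
We insert the first relation in the variation of $r^3gw'+wD=p/r^2$ and use
$Yw'=-\sigma\theta p/r^2$. The result is a single equation,
\beq
-\Big(\frac{Y\psi'}{c^2r^3}\Big)'+\frac{\sigma W}{r^2}\,\psi=(wJ)' .
\eeq
In terms of $U=2p_0\psi$ and $\chi=4pJ/(Yw)$ it reads
\beq
\mathcal LU\equiv-\gamma\ddot U-(1-\gamma)\dot U+WU
=\tfrac12\Pi e^{-\tau}(1-\theta\chi).
\label{Ueq}
\eeq
Since $Yw=\int_1^r\sigma p\,dr/r^2$ and $p$ is increasing, $1\le\chi\le e^\tau$.

At a positive maximum of $U$ we have $\mathcal LU\ge WU$. This holds also at the
horizon, where $\gamma=0$ and $\dot U\le0$ at a maximum. The reverse inequality
holds at a negative minimum. The right hand side of (\ref{Ueq}) is at most
$e^{-\tau}(W-1)$, because $\chi\ge1$. It is also at most
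$\frac12\Pi e^{-\tau}=\Pi_0w/2w_0\le\Pi_0/2$, and it is at least
$-\Pi\theta/2>-(1+4\kappa)$. As $U\to0$ at infinity and
$\frac1{10}<W<1+4\kappa$, we obtain
\beq
-10(1+4\kappa)\le U\le1-\frac1{1+4\kappa},\qquad U\le5\Pi_0 .
\label{Ubounds}
\eeq
The same argument shows that the homogeneous equation has no regular solution
vanishing at infinity. The shooting problem for $p_0$ is thus non-degenerate, and
by the implicit function theorem every EMP brane lies on a branch.

The temperature varies as $Y=\sigma r^3g$ does at the horizon. There
$J/Y\to1/4D_0$, and (\ref{dmetric}) gives
\beq
\frac{d\log t}{dq}=-\frac{1-\langle U\rangle}{4D_0},\qquad
\langle U\rangle\equiv-\frac1{w_0}\int_1^\infty w'U\,dr .
\label{dlogt}
\eeq
Because $w$ decreases to zero, $\langle U\rangle$ is an average with a probability
measure. From (\ref{hor}) and (\ref{Ubounds}) it follows that
\beq
\frac1{B\epsilon}\le-\frac{d\log t}{dq}\le\frac B\epsilon ,
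\label{tbounds}
\eeq
with $B$ depending only on $z$. Inserting this in (\ref{C}) proves that
\beq
0<C<2S/z\qquad\text{for all }z>1,\ \rho\neq0 .
\eeq
It also shows that $T\to0$ at fixed $\rho$ if and only if $q\to q_*$.

\subsection{The near-extremal throat}

Consider a branch that extends to $T\to0$. We set $r=1+\epsilon y$,
$p=\epsilon^{1/2}\hat p$, $w=\epsilon^{-1/2}\hat w$ and $Y=\epsilon^2\hat Y$. As
$\epsilon\to0$, equations (\ref{eom}) become
\beq
\hat p_y=c^2\hat w,\quad (\hat Y\hat w)_y=\sigma\hat p,\quad
\frac{\sigma_y}\sigma=\frac{\hat w\hat p_y}4,\quad
\hat Y_y=\sigma\Big(2K^2y+\frac{1-\hat p^2}4\Big).
\label{throat}
\eeq
This corresponds to $\beta=0$ in (\ref{sys}), and it can be solved exactly. Define
$\alpha>0$ by $\alpha(\alpha+1)=1/\kappa$. This is the exponent in (\ref{main1}), and
$\alpha<1/2$ because $\kappa\ge5/2$. Let $P(X)=P_\alpha(X)$ be the Legendre function
on $X\ge1$. It satisfies $\kappa((X^2-1)P_X)_X=P$ and $P(1)=1$, and
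$P\propto X^\alpha(1+O(1/X))$ at large $X$. The regular solution is
\beq
\hat p=\hat p_0P,\quad
y_X=\frac{\hat p_0^2}{4c^2}\Big(b+\int_X^\infty P_X^2\,dX\Big),\quad
\sigma\propto\frac1{y_X},\quad
\hat Y=\sigma K^2(X^2-1)\,y_X^2,
\label{legendre}
\eeq
with $y(1)=0$, $\hat p_0^2=\Pi_0/(4+\Pi_0)$ and
\beq
b=\frac2\kappa\Big(\frac1{\Pi_0}-\frac1{\Pi_*}\Big),\qquad
\Pi_*=\frac2\kappa\Big(\int_1^\infty P_X^2\,dX\Big)^{-1}.
\eeq
Indeed, the third equation in (\ref{throat}) follows from the form of $y_X$, and the
second is Legendre's equation. The last one, divided by $\sigma$, holds at $X=1$ by
the choice of $b$, and its $X$ derivative is again Legendre's equation. For this
solution
\beq
\Pi=\frac{4PP_X}{b+\int_X^\infty P_X^2\,dX}.
\label{Pithroat}
\eeq

We now show that the Lifshitz boundary condition selects $b=0$, that is,
$\Pi_0\to\Pi_*$ as $\epsilon\to0$. Suppose that $\Pi_0$ has a different limit along
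some sequence. If this limit exceeds $\Pi_*$, then $b<0$ and (\ref{Pithroat})
diverges at finite $\tau$. This contradicts $\Pi<8\kappa$.

To exclude $b>0$ we need a lower bound on $p$. From $U\le5\Pi_0$ and (\ref{hor}) we
have $-\delta p\le5\Pi_0/2p_0\le B\epsilon^{-1/2}$ for all $r$. This is integrable in
$q$, so (\ref{bc}) gives
\beq
p\ge\sqrt{2z(z-1)}\,r^2-B
\eeq
uniformly as $\epsilon\to0$. In particular there is a fixed radius $r_2>1$ with
$p(r_2)\ge1$.

If $b>0$, including the case $b=\infty$ for $\Pi_0\to0$, the throat solution has
$\Pi\to0$ and $v\to(1-\alpha)/\alpha>1$ at large $\tau$. Given $0<\eta<1$, we can
then choose $\tau_1$ such that $\Pi<\eta$, $v>1$ and $\beta<1/5$ at $\tau_1$ for all
small $\epsilon$ in the sequence. By (\ref{vcrit}), $v$ cannot fall to $1$ while
$\Pi<\eta$ and $\beta\le1/5$. Hence $\Pi$ keeps decreasing up to the radius $r_1$
where $\beta$ first equals $1/5$. Between $\tau_1$ and this radius
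$p^2=c^2\beta\Pi r^4\le c^2\eta r^4/5$, and beyond it
$w\le w(r_1)\le\sqrt{5\eta}/c$. Since $r(\tau_1)\to1$ and $p'=c^2r^3w$, we find
$p(r_2)\le B\sqrt\eta\,r_2^4$. For small $\eta$ this contradicts $p(r_2)\ge1$, and so
$\Pi_0\to\Pi_*$.

\subsection{Specific heat at low temperature}

We can now take the limit in (\ref{dlogt}). The function $U$ is uniformly bounded,
and the coefficients of (\ref{Ueq}) converge on compact $\tau$ intervals. Every
limit of $U$ is therefore a bounded regular solution of (\ref{Ueq}) in the $b=0$
throat. There is at most one such solution. To see this, note that
$\mathcal Le^{\tau/20}>0$, since $\gamma\ge0$ and $W\ge1/10$. The maximum principle
then bounds the difference of two solutions by $\eta e^{\tau/20}$ for every
$\eta>0$.

The solution is found by differentiating $p=\epsilon^{1/2}\hat p((r-1)/\epsilon)$
with respect to $\epsilon$, which gives
\beq
\hat U=\hat p_0\,(\hat p-2y\hat p_y).
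\eeq
For $b=0$ we have $y\propto X^{2\alpha}(1+O(X^{-2\alpha}))$, so that
$2y\hat p_y/\hat p=1+O(X^{-2\alpha})$. Thus $\hat U=O(X^{-\alpha})$ is bounded, as
required. The average in (\ref{dlogt}) converges as well, because the weight of the
region beyond $\tau$ is $w/w_0=e^{-\tau}\Pi/\Pi_0\le Be^{-\tau}$.

The limiting integrand is a total derivative,
$-\hat w_y(\hat p-2y\hat p_y)=(y\hat w\hat p_y-\Pi)_y$. At large $y$,
(\ref{Pithroat}) tends to $\Pi_\infty=4(1-2\alpha)/\alpha$, and
$y\hat w\hat p_y\to\Pi_\infty/2$. Using $\hat p_0/\hat w_0=1/(4+\Pi_*)$ we get
$\langle\hat U\rangle=(\Pi_*-\Pi_\infty/2)/(4+\Pi_*)$. Therefore
\beq
\frac{d\log t}{d\log\epsilon}=\frac{4+\Pi_0}4\,\big(1-\langle U\rangle\big)
\ \longrightarrow\ 1+\frac{\Pi_\infty}8=\frac1{2\alpha}.
\label{exponent}
\eeq
At fixed $\rho$ we have $\epsilon=q_*(1-S_*^2/S^2)$, where $S_*=\pi\rho/\sqrt{q_*}$
is the extremal entropy, so (\ref{exponent}) says that
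\beq
\lim_{T\to0}\frac C{S-S_*}=2\alpha .
\label{ratio}
\eeq

This determines the exponent, but would still allow logarithmic factors. To exclude
them we show that $p_0^{1/\alpha}/t$ has a finite nonzero limit. In terms of
$u=1+\theta+\gamma\Pi/4$, the system (\ref{sys}) gives
\beq
\dot\gamma=2-u-2\gamma+5\beta\gamma,\qquad
\dot u=2\kappa-\frac{u(\gamma+u-1)}\gamma+\frac54\beta\gamma\Pi ,
\label{ugamma}
\eeq
and $\mathcal I=\log(N^2/t^2)-2\tau/\alpha$ obeys
$\dot{\mathcal I}=u/\gamma-2/\alpha-\beta$. Near the horizon
$N^2/t^2\simeq16\pi^2\tau/c^2$, so $\mathcal I$ converges to its throat value at
each fixed $\tau$.

In the throat $\gamma=\kappa(X^2-1)P_X^2/P^2$ and $u=2\kappa XP_X/P$. These approach
the fixed point $\gamma=\alpha/(1+\alpha)$, $u=2/(1+\alpha)$ of the $\beta=0$
equations, and $\mathcal I$ tends to a constant $\mathcal I_\infty$. The fixed point
is linearly stable, since its Jacobian has negative trace and positive determinant.

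Fix a radius $r_1$ slightly above $1$. By (\ref{alg}), $4c^2\beta\le q_*-q/r^4$, so
$\beta$ is small for $r\le r_1$. Linear stability then bounds the integral of
$|u/\gamma-2/\alpha|$, from a large fixed $\tau_1$ up to $\tau(r_1)$, by a constant
times the sum of the deviation at $\tau_1$ and $\int\beta\,d\tau\le\log r_1$. Taking
$\epsilon\to0$ and then $\tau_1\to\infty$, we find
\beq
\limsup_{\epsilon\to0}|\mathcal I(r_1)-\mathcal I_\infty|\le B\log r_1,\qquad
\mathcal I(r_1)=\log\frac{N^2(r_1)}{p(r_1)^{2/\alpha}}+2\log\frac{p_0^{1/\alpha}}t ,
\label{match}
\eeq
with $B$ independent of $r_1$.

The first term in $\mathcal I(r_1)$ has a finite limit. Indeed,
$|\delta p|\le B/p_0\le B\epsilon^{-1/2}$, so $p$ converges uniformly in $r$. Since
$p'=c^2r^3w$ with $w$ decreasing, and $p$ grows as in (\ref{bc}), $w(r_1)$ stays
bounded above and away from zero. Hence $p(r_1)$ stays away from zero too. By
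(\ref{dmetric}), $|\delta\log N^2(r_1)|\le Bw(r_1)/p_0$, which is integrable in $q$.

As $r_1$ can be taken arbitrarily close to $1$, (\ref{match}) shows that
$\log(p_0^{1/\alpha}/t)$ converges. By (\ref{hor}), $\epsilon/t^{2\alpha}$ then has a
finite nonzero limit, and together with (\ref{ratio}) this proves (\ref{main1}).

The Sommerfeld ratio thus diverges as $C/T\propto T^{2\alpha-1}$ for every $z>1$.
The exponent $2\alpha$ is invariant under $z\to4/z$ and is largest at $z=2$, where
it equals $\sqrt{13/5}-1\approx0.61$. At $z=3$ it is $\sqrt{5/2}-1\approx0.58$.

\section{Two point functions at finite charge density}\label{corr}

\subsection{Geodesic approximation}

For $\Delta\to\infty$ the correlation length is $\xi=1/(\Delta r_0)$ \cite{KT}, so
that $\xi T^{1/z}=t(q)^{1/z}/\Delta$. In both models $t$ decreases with $q$, and
$q$ decreases with $T$ at fixed $\rho$. The monotonicity of $\xi T^{1/z}$ in this
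limit is therefore a consequence of $0<C<2S/z$. In the EMP model we also find
$\xi(0)-\xi(T)\propto T^{2\alpha}$ and $\partial_T\xi\propto-T^{2\alpha-1}$, which
gives the rate of the divergence reported in \cite{KT}.

\subsection{General scaling dimensions}

We use the standard quantization, $\Delta=1+z/2+\nu$ with
$\nu^2=m^2+(z+2)^2/4>0$. A static mode of momentum $k$ satisfies
\beq
-(\Phi\phi_s)_s+m^2r^2\phi=-k^2\phi .
\label{wave}
\eeq
The poles of the correlator lie at $k^2=-M_j^2$, where the $M_j^2$ are the
eigenvalues on $L^2(ds)$ of the quadratic form
\beq
Q[\phi]=\int_0^\infty\big(\Phi\phi_s^2+m^2r^2\phi^2\big)\,ds .
\eeq
The form is defined by closure from smooth functions that vanish at large $s$. As
in \cite{KT}, $\xi=1/M$, where $M^2$ is the lowest eigenvalue. Higher Matsubara
modes only add a positive term to $Q$.

We will need an inequality of Hardy type. Let $h>0$ and $I=\int_0^sh\,ds$, and
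suppose that for some constant $n\ge2$ and some function $H$,
\beq
-h_sI\le(n-2)h^2,\qquad H(0)=0,\qquad H_s(0)>0,\qquad H_{ss}\ge2K^2h .
\label{hyp}
\eeq
Then $(I^2/h)_s\le nI$, and so $I^2\le nh\int_0^sI\,ds<nhH/2K^2$. With $V=K^2I/n$
this gives $V_s-V^2/H>K^2h/2n$. Expanding $\int H(\phi_s+V\phi/H)^2ds\ge0$ and
integrating by parts, we obtain for $\phi\neq0$
\beq
\int H\phi_s^2\,ds\ \ge\ \int\Big(V_s-\frac{V^2}H\Big)\phi^2ds\ >\
\frac{K^2}{2n}\int h\phi^2ds .
\label{hardy}
\eeq

By (\ref{edmPhi}) and (\ref{empPhi}), both models satisfy (\ref{hyp}) with $H=\Phi$,
$h=r^2$ and $n=2$. Thus $Q\ge(m^2+K^2/4)\int r^2\phi^2ds$. Since $r\ge r_0$ and
$K^2/4=-\Lambda/2$, this proves (\ref{main2}) for $m^2\ge\Lambda/2$.

For an upper bound at low temperature, set $r_0=1$ and $s=T\hat s$, and keep $\hat s$
bounded as $T\to0$. In the EDM model $r\to1$ by (\ref{edmPhi}). In the EMP model
$\sigma$ is increasing and $\sigma_0D_0=4\pi T$, so that
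$r-1\le s/\sigma_0=\hat sD_0/4\pi\to0$. Moreover $p\to0$, because $D>0$ implies
$p^2<\epsilon+2K^2(r^4-1)$. In both models, therefore,
\beq
\Phi/T^2\to K^2\hat s^2+4\pi\hat s .
\eeq
Take the trial function $\phi=\hat s^{-1/2}f(\log\hat s/L)$, with $f$ smooth and
supported in $[1,2]$. Letting $T\to0$ and then $L\to\infty$ gives
$\limsup M^2\le m^2+K^2/4$, for either sign of the right hand side. Restoring $r_0$,
we conclude that
\beq
\lim_{T\to0}\xi^{-2}=\frac\rho{\sqrt{q_*}}\Big(m^2-\frac\Lambda2\Big)
\qquad\text{if }m^2\ge\Lambda/2 .
\eeq

If instead $m^2<\Lambda/2$, then $M^2<0$ at low temperature. If the scalar is stable
at some temperature, continuity forces $\xi$ to diverge at a lower temperature
$T_c>0$, and $\xi T^{1/z}$ cannot be increasing. The critical dimension is
\beq
\Delta_c^{\rm EDM}=\tfrac12\big(z+2+\sqrt{z+2}\,\big),\qquad
\Delta_c^{\rm EMP}=\tfrac12\big(z+2+\sqrt{3z}\,\big).
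\eeq
The operator $z=2$, $\Delta=2+\sqrt3/2$ of \cite{KT} has $m^2=-13/4$, while
$\Lambda/2=-3$ in the EDM model and $\Lambda/2=-5/2$ in the EMP model. The trend
found there over a finite range of temperatures must therefore reverse in both
models before $T=0$ is reached.

\subsection{Temperature dependence in the EDM model}

The ratio $M_j^2/T^{2/z}$ depends only on $\rho/T^{2/z}$. To show that it decreases
with $T$ at fixed $\rho$, it is enough to show that $M_j^2$ increases with $\rho$ at
fixed $T$. By (\ref{edm}), $a=r_0^z$ increases with $\rho$ at fixed $T$. We
differentiate with respect to $a$ at fixed $T$ and $s$, and put
\beq
h=\partial_ar^2=\frac2z\,r^{2-z},\qquad H=\partial_a\Phi .
\eeq
Then $H(0)=0$, $H_s(0)=4\pi Th(0)>0$ and, by (\ref{edmPhi}), $H_{ss}=2K^2h$.

For $z\le2$ the function $h$ is non-decreasing and we can take $n=2$ in (\ref{hyp}).
For $z>2$ we have $I=(r^2-r_0^2)/z$, which gives $-h_sI\le\frac12(z-2)h^2$, so we can
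take $n=(z+2)/2$. By (\ref{hardy}),
\beq
\partial_aQ=\int\big(H\phi_s^2+m^2h\phi^2\big)ds>0\qquad\text{if}\qquad
m^2\ge-\frac{(z+1)(z+2)}{\max(4,\,z+2)} .
\label{edmmono}
\eeq
The lower bound supplied by (\ref{hardy}) is the integral of $\phi^2$ against a
positive function, so strict positivity survives closure of the form. By the
min-max principle every $M_j^2$ is then strictly increasing in $a$.

Hence $\xi T^{1/z}$ is strictly increasing in $T$, and the same is true for the
length associated with each higher pole. For $z\le2$ the condition in
(\ref{edmmono}) is $m^2\ge\Lambda/2$, which we have seen to be necessary. For
$z\ge2$ it is $m^2\ge-(z+1)$, or $\Delta\ge z+1$.

\subsection{Temperature dependence in the EMP model}

We return to $r_0=1$, take $m\ge1$, and write
$Q=\int\sigma(r^4g\phi'^2+m^2r^2\phi^2)dr$. For the ground state, normalized by
$\int\sigma\phi^2dr=1$,
\beq
\delta M^2=\int\sigma\Big[\delta\log(\sigma g)\,r^4g\phi'^2
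+\delta\log\sigma\,(m^2r^2-M^2)\phi^2\Big]dr .
\eeq
We have $J/Y\le w/4p_0$, because $\chi\le e^\tau$. Equations (\ref{hor}),
(\ref{dmetric}) and (\ref{Ubounds}) then bound $|\delta\log g|$ and
$|\delta\log\sigma|$ by $Bw_0/p_0=B/D_0\le B/\epsilon$ at all $r$. Using
$|m^2r^2-M^2|\le m^2(r^2-1)+(M^2-m^2)$ and
$\int\sigma[r^4g\phi'^2+m^2(r^2-1)\phi^2]dr=M^2-m^2$, we get
\beq
|\delta M^2|\le\frac B\epsilon\,(M^2-m^2).
\label{dM}
\eeq

To estimate $M^2-m^2$ uniformly in temperature, let $s_1$ be the point where
$r^2=1+1/m$. For $s\le s_1$, (\ref{empPhi}) with $\gamma<2$ and $p^2<2K^2r^4$ gives
$\Phi_{ss}\le12K^2$. Also $s_1\ge\sigma_0/3m$ and
$4\pi T=\sigma_0D_0<\sigma_0K^2/2$. Therefore $\Phi\le8K^2m\,s_1^2$ on this interval.
The trial function $\phi=\max(s_1-s,0)$ now yields $M^2-m^2\le(1+24K^2)\,m$.

Since $M\ge m$, (\ref{dM}) gives $|\delta\log M|\le B/m\epsilon$. Comparing with
(\ref{tbounds}),
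\beq
\frac d{dq}\log\frac{M^z}t\ \ge\ \frac1\epsilon\Big(\frac1B-\frac Bm\Big),
\eeq
where $B$ depends only on $z$. This is positive for all $m>B^2$, at every
temperature. Hence there is a finite $\Delta_0(z)$ above which $\xi T^{1/z}$ is
strictly increasing along every branch.

\section{Double trace deformations}\label{dt}

Finally we set $\rho=0$ and add $\frac12\lambda\mathcal O^2$ with $\lambda>0$ in the
alternative quantization \cite{Witten,Mueck}, for $0<\nu<1$. Let $\phi$ be the
solution of (\ref{wave}) with $k^2=-M^2$ that is regular at the horizon. At large $r$
it has the expansion $\phi_-r^{-\Delta_-}+\phi_+r^{-\Delta_+}+\dots$, with
$\Delta_\pm=1+z/2\pm\nu$. The poles of the deformed correlator are at
$2\nu\phi_+/\phi_-=\lambda$ \cite{KT}.

The usual Sturm-Liouville argument applies. With $\Psi=\partial\phi/\partial M^2$ we
have $[\Phi(\phi\Psi_s-\Psi\phi_s)]_s=-\phi^2$. We integrate from the horizon, where
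$\Phi=0$, to infinity, where $\Phi\,\partial_s\to r^{z+3}\partial_r$. For $\nu<1$ the
integral converges and the omitted terms in the expansion do not contribute, so
\beq
\frac\partial{\partial M^2}\Big(2\nu\,\frac{\phi_+}{\phi_-}\Big)
=\frac1{\phi_-^2}\int_0^\infty\phi^2ds>0 .
\eeq
Every $M_j^2$ is thus strictly increasing in $\lambda$. By scaling,
$M_j^2/T^{2/z}$ depends only on $\lambda/T^{2\nu/z}$, which decreases with $T$.
It follows that $\xi T^{1/z}$ is strictly increasing wherever the scalar is stable.
No property of either model other than Lifshitz scaling and the asymptotics has been
used.

\section{Discussion}\label{disc}

The two models differ at low temperature because the field that supports the Lifshitz
asymptotics in the EMP model is massive. In the throat it has AdS$_2$ dimension
$1+\alpha<3/2$, and the boundary condition (\ref{bc}) prevents its coefficient from
vanishing. Its back reaction then gives $C\propto T^{2\alpha}$ in place of the linear
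law of the EDM model. The screening bound (\ref{main2}) takes the same form in both
models, since it relies only on $\Phi_{ss}\ge-4\Lambda r^2$ and the monotonicity of
the area.

The growth of $\xi T^{1/z}$ seen in \cite{KT} has two different origins. For double
trace deformations it is the monotonicity of an eigenvalue in a boundary condition.
At finite density it holds for heavy operators because $C<2S/z$, but it fails for
light ones. It therefore cannot follow from a general property of thermal
renormalization group flows that applies to every operator.

We have not determined the monotonicity threshold in all cases. The window
$\Delta_c^{\rm EDM}\le\Delta<z+1$ for $z>2$ remains open, as does the window between
$\Delta_c^{\rm EMP}$ and $\Delta_0(z)$, which we have not tried to optimize. The
amplitude $A$ in (\ref{main1}) depends on the full extremal geometry, and we have
shown only that it is finite and nonzero.

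\end{document}
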